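\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bsum}{{\textstyle\sum'}}

\title{Linear Speedup and Generic Asymptotic Normality of the Decentralized Projected Stochastic Subgradient Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

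\begin{abstract}
We consider $n$ agents that solve the strongly convex problem
\[
\min_{x\in\Omega}\ f(x)=\frac1n\sum_{i=1}^n f_i(x)
\]
by the decentralized projected stochastic subgradient method. When a constraint or a kink is active at the solution, the known error bounds for this method depend on the network and show no gain from the number of agents. We allow an arbitrary closed convex set $\Omega\subset\R^d$ and arbitrary convex nonsmooth terms in the local costs, and prove two results. First, the method has linear speedup on every such problem: with stepsize $1/(\mu t)$, each agent satisfies $\E\|x_i(t)-x_*\|^2\le(\sigma^2+o(1))/(n\mu^2t)$, which is the sharp constant for centralized smooth problems. Second, after almost every linear perturbation of the cost, the error equals an explicit network-independent linear process up to lower order terms. The iterates are therefore asymptotically normal, with the centralized covariance. No active manifold or semialgebraic structure is assumed, and this result is new even for one agent. An example shows that the exceptional perturbations cannot be omitted.
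\end{abstract}

\section{Introduction}

Suppose that $n$ agents in a communication network cooperate to solve
\begin{equation}\label{problem}
\min_{x\in\Omega}\ f(x)=\frac1n\sum_{i=1}^n f_i(x),
\end{equation}
where $\Omega\subset\R^d$ is nonempty, closed and convex, and agent $i$ can sample subgradients of $f_i$ only. The basic algorithm for \eqref{problem} goes back to \cite{NO,NOP,RNV}. In the form studied by Choi and Kim \cite{CK}, and with noise included, it reads
\begin{equation}\label{scheme}
x_i(t+1)=\mathcal P_\Omega\Big[\sum_{j=1}^n w_{ij}(t)x_j(t)-\alpha(t)\big(g_i(t)+\xi_i(t)\big)\Big].
\end{equation}
Here $\mathcal P_\Omega$ is the Euclidean projection, $g_i(t)$ is a subgradient of $f_i$ at $x_i(t)$, and $\xi_i(t)$ is the sampling error. We refer to \eqref{scheme} as DPG.

The network draws $n$ samples per iteration, so one hopes for a mean squared error $n$ times smaller than that of a single agent. To see the difficulty, let $f$ be $\mu$-strongly convex with minimizer $x_*$, and let $\sigma^2$ be the noise variance. The usual estimate for the mean $\bar x(t)$ of the iterates has the form
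\begin{equation}\label{usual}
\E\|\bar x(t+1)-x_*\|^2\le(1-2\mu\alpha(t))\,\E\|\bar x(t)-x_*\|^2+\alpha(t)^2\Big(\frac{\sigma^2}{n}+C_{\rm net}\Big).
\end{equation}
For smooth unconstrained problems one can replace $C_{\rm net}$ by $o(1)$. In the presence of a projection or a kink, however, the agents disagree by $O(\alpha(t))$ while their normal vectors and subgradients jump by $O(1)$. The product of these two effects is as large as the noise term. Thus $C_{\rm net}$ does not tend to zero, and it grows as the network becomes less connected.

\subsection{Related works and contributions of this work}

For smooth unconstrained problems the situation is well understood. Bianchi, Fort and Hachem \cite{BFH} proved a central limit theorem with the centralized covariance, and Pu, Olshevsky and Paschalidis \cite{POP} estimated the time after which the network ceases to matter.

For constrained problems, the order $\|x_i(t)-x_*\|^2=O(\alpha(t))$ was obtained in \cite{LQX,CK}, with network-dependent constants. Choi and Kim asked whether the loss caused by the projection is real, and removed it for exact gradients on a half-space. Recently, Wu, Yin, Dai and Wang \cite{WYDW} obtained last-iterate objective rates of optimal order in $t$ for \eqref{scheme}, again with network-dependent constants. Olshevsky \cite{Ol} studied objective values of a deterministic variant on convex problems. He proved a network-independent bound for the stepsizes $t^{-\gamma}$ with $1/2<\gamma<1$, and showed that it fails for the optimal exponent $1/2$. Other positive results change the algorithm. Distributed dual averaging is asymptotically normal under linear constraints \cite{ZCL}, and normal map methods have linear speedup for smooth costs with a common regularizer \cite{HPN}.

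Even for one agent, limit laws have required geometric structure. The smooth theory is due to Fabian \cite{Fa} and Polyak and Juditsky \cite{PJ}, and Duchi and Ruan \cite{DR} treated nonlinear programs. The closest result to ours is that of Davis, Drusvyatskiy and Jiang \cite{DDJ}. They proved asymptotic normality and optimality for nonsmooth problems with a smooth active manifold and suitable regularity along it. Active manifolds exist after generic linear perturbations of semialgebraic problems \cite{DIL}, but not of general convex problems. For instance, if $f'(x)-x$ is a continuous, strictly increasing singular function on $\R$, then no linear perturbation of $f$ has a $C^2$ active manifold. Table \ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|}\hline
 & Agents & Structure & Linear speedup & Limit law\\ \hline
\cite{BFH} & $n$ & smooth, unconstrained & yes & Gaussian\\ \hline
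\cite{LQX,CK,WYDW} & $n$ & any convex $\Omega$ & not shown & --\\ \hline
\cite{ZCL} (dual averaging) & $n$ & smooth, polyhedral $\Omega$ & yes & Gaussian\\ \hline
\cite{DDJ} & $1$ & active manifold & -- & Gaussian\\ \hline
Theorem \ref{thmA} & $n$ & any convex $\Omega$, nonsmooth & yes, sharp constant & --\\ \hline
Theorem \ref{thmB} & $n$ & same, a.e.\ linear perturbation & yes & Gaussian\\ \hline
\end{tabular}
\caption{Convergence results near a strong minimizer.}\label{tab}
\end{table}

These works leave the following question open.

\medskip
\noindent\emph{\textbf{Question}: On a general constrained or nonsmooth problem, is the unmodified algorithm \eqref{scheme} asymptotically as accurate as a centralized method that uses all the samples?}
\medskip

We answer it in three parts. On \emph{every} problem, DPG satisfies the sharp centralized bound (Theorem \ref{thmA}). On \emph{almost every} problem, it has the same first order behavior as the centralized method, and this behavior is Gaussian (Theorem \ref{thmB}). On the exceptional problems, the network can change the leading constant, within the bound of the first part (Theorem \ref{thmC}). All three results are asymptotic, and we do not estimate the transient time.

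\subsection{Notations and organizations}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|Z\|_{L^q}=(\E\|Z\|^q)^{1/q}$, and $|A|$ for Lebesgue measure. The normal cone of $\Omega$ at $x$ is $N_\Omega(x)$. Let $F=f$ on $\Omega$ and $F=+\infty$ elsewhere, and put
\[
\Psi(y)=\sup_x\{\ip{y}{x}-F(x)\},\qquad S(y)=\operatorname*{argmin}_x\{F(x)-\ip yx\}.
\]
Since $F$ will be $\mu$-strongly convex, $\Psi$ is finite, $S=\nabla\Psi$ is $\mu^{-1}$-Lipschitz, and $y\in\partial F(x)$ if and only if $x=S(y)$. Constants $C$ may depend on all the data, including the network, but not on time.

Section \ref{s2} states the results. Section \ref{s3} proves the linear speedup and Section \ref{s4} the linear representation. Section \ref{s5} contains the example. The moment estimates are proved in Appendix \ref{app}.

\section{Assumptions and main results}\label{s2}

\begin{ass}\label{a1}
Each cost has the form $f_i=h_i+\varphi_i$. The function $h_i$ is $C^1$ near $\Omega$, its gradient is $L$-Lipschitz on $\Omega$, and $h=\frac1n\sum_i h_i$ is $\mu$-strongly convex on $\Omega$. The function $\varphi_i:\R^d\to\R$ is convex, and its subgradients at $x\in\Omega$ have norm at most $L(1+\|x\|)$.
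\end{ass}

The case $\varphi_i=0$ is the setting of \cite{CK}. The case $h_i=\frac\mu2\|x\|^2$ covers all $\mu$-strongly convex local costs with subgradients of linear growth.

\begin{ass}\label{a2}
The matrices $W(t)=(w_{ij}(t))$ are deterministic, nonnegative and doubly stochastic. There are $C_W>0$ and $\beta\in(0,1)$ with $\|W(t-1)\cdots W(s)-\frac1n\one\one^T\|\le C_W\beta^{t-s}$ for all $t>s$.
\end{ass}

This includes the usual weights on a fixed connected graph, as well as local steps with periodic averaging.

\begin{ass}\label{a3}
The initial points are deterministic and lie in $\Omega$. For a filtration $(\F_t)$, the vector $g_i(t)\in\nabla h_i(x_i(t))+\partial\varphi_i(x_i(t))$ is $\F_t$-measurable and $\xi_i(t)$ is $\F_{t+1}$-measurable. Moreover, for $i\ne j$,
\[
\E[\xi_i(t)\,|\,\F_t]=0,\quad \E[\xi_i(t)\xi_j(t)^T\,|\,\F_t]=0,\quad \E[\|\xi_i(t)\|^4\,|\,\F_t]\le C\big(1+\max_k\|x_k(t)\|^4\big).
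\]
\end{ass}

\begin{ass}\label{a4}
The stepsize is $\alpha(t)=a/(t+\tau)^\gamma$ with $a,\tau>0$ and $\gamma\in(0,1]$. We set $\kappa=1/a$ if $\gamma=1$ and $\kappa=0$ otherwise, and we require $\kappa<2\mu$.
\end{ass}

We use the notation
\[
\xi(t)=\frac1n\sum_{i=1}^n\xi_i(t),\qquad \sigma^2=\limsup_{t\to\infty}\frac1n\sum_{i=1}^n\E\|\xi_i(t)\|^2 .
\]
Proposition \ref{basic} below implies that $\sigma$ is finite.

\subsection{Convergence results: Every problem}

\begin{thm}[Linear speedup]\label{thmA}
Under Assumptions \ref{a1}--\ref{a4}, every agent satisfies
\[
\limsup_{t\to\infty}\frac{\E\|x_i(t)-x_*\|^2}{\alpha(t)}\le\frac{\sigma^2}{n(2\mu-\kappa)} .
\]
In particular, $\limsup_{t\to\infty}t\,\E\|x_i(t)-x_*\|^2\le\sigma^2/(n\mu^2)$ when $\gamma=1$ and $a=1/\mu$.
\end{thm}

The bound does not involve the network, the set $\Omega$, the size of the subgradients, or the differences between the local costs. It is attained for $f_i=\frac\mu2\|x\|^2$ on $\R^d$ with i.i.d.\ noise. In that case $\sigma^2/(n\mu^2t)$ is the error of the sample mean of all $nt$ observations.

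\subsection{Convergence results: Almost every problem}

For $y\in\R^d$, the \emph{problem with tilt $y$} has the local costs $f_i(x)-\ip yx$. Its solution is $S(y)$.

\begin{thm}[Linear representation]\label{thmB}
Let Assumption \ref{a1} hold. There is a Lebesgue null set $\mathcal N\subset\R^d$, depending only on the costs and on $\Omega$, with the following property. For $y\notin\mathcal N$, the Jacobian $J=DS(y)$ exists. Let $H$ be its pseudoinverse and $\Pi$ the orthogonal projection onto its range. Run DPG on the problem with tilt $y$ under Assumptions \ref{a2}--\ref{a4}, and define
\begin{equation}\label{zeta}
\zeta(0)=0,\qquad \zeta(t+1)=\zeta(t)-\alpha(t)\big(H\zeta(t)+\Pi\xi(t)\big).
\end{equation}
Then, for every agent,
\[
\E\|x_i(t)-S(y)-\zeta(t)\|^2=o(\alpha(t)).
\]
\end{thm}

The matrix $J$ is symmetric with $0\preceq J\preceq\mu^{-1}I$. Hence $H\succeq\mu I$ on the range of $J$.

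\begin{cor}[Asymptotic normality]\label{cor}
In Theorem \ref{thmB}, suppose that $\frac1n\sum_i\E[\xi_i(t)\xi_i(t)^T|\F_t]$ converges in probability to a deterministic matrix $\Gamma$. Then
\[
\frac{x_i(t)-S(y)}{\sqrt{\alpha(t)}}\Rightarrow N\Big(0,\frac{\Sigma}{n}\Big),\qquad
\Sigma=\int_0^\infty e^{\kappa s}\,e^{-sH}\,\Pi\Gamma\Pi\,e^{-sH}\,ds .
\]
If $\gamma=1$, the running average of each agent satisfies
\begin{equation}\label{avg}
\limsup_{t\to\infty}\ nt\,\E\Big\|\frac1t\sum_{s<t}x_i(s)-S(y)\Big\|^2\le\frac{2\mu a}{2\mu a-1}\,\tr(J\Gamma J).
\end{equation}
\end{cor}

\begin{remark}
The centralized method with $n$ samples per step is the one-agent case with cost $f$ and noise $\xi(t)$. So for almost every $y$ it has the same limit law. In the regular settings of \cite{DR,DDJ}, $J\Gamma J$ is the local minimax covariance, and \eqref{avg} comes arbitrarily close to it when $a$ is large. Under their stronger hypotheses, those works obtain exact efficiency, which we do not claim here.
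\end{remark}

The null set is needed even for the weaker statement that the leading constant is the centralized one.

\begin{thm}[An exceptional problem]\label{thmC}
There is an instance of Assumptions \ref{a1}--\ref{a4} with $n=d=2$ for which $\E\|x(t)-x_*\|^2/\alpha(t)\to1/8$ for the centralized method, while
\[
\frac17\le\liminf_{t\to\infty}\frac{\E\|x_i(t)-x_*\|^2}{\alpha(t)}\le\limsup_{t\to\infty}\frac{\E\|x_i(t)-x_*\|^2}{\alpha(t)}\le\frac14 .
\]
\end{thm}

\subsection{The main ideas of this work}

\subsubsection{The idea for the linear speedup}
The subgradients used by the algorithm are asymptotically in $\partial F(x_*)$, and their time average tends to zero. This forces them into the smallest face of $\partial F(x_*)$ that contains zero. Let $V$ be the span of that face, in the spirit of the $\mathcal{VU}$-decomposition \cite{LOS}. The term $C_{\rm net}$ in \eqref{usual} comes only from motion along $V$. In these directions $F$ grows linearly, so the error there is typically only $O(\alpha)$. We use a Lyapunov function that does not see such small displacements along $V$.

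\subsubsection{The idea for the limit law}
We want to show that the time averages of the subgradients $v$ and of the errors $x-x_*$ are related by $J\bar v\approx\bar x-x_*$. Differentiability of $S$ at $y$ is not enough for this, because the individual subgradients are much farther from $y$ than $\sqrt\alpha$. They lie in long thin regions on which $\Psi$ is affine up to $O(\alpha)$. We prove a Lebesgue density theorem for these regions, which are analogues of the Macbeath regions of convex geometry \cite{ELR}. Together with Lusin's theorem, it replaces the active manifold. It gives a second order expansion of $\Psi$ near short time averages of the subgradients, and Jensen's inequality then identifies the long time averages.

\section{Analysis for the linear speedup}\label{s3}

In this section and the next, we translate so that $x_*=0$ and $F(0)=0$. Then
\begin{equation}\label{norm}
F(x)\ge\tfrac\mu2\|x\|^2,\qquad \Psi(0)=0,\qquad \Psi(y)\ge\tfrac\mu2\|S(y)\|^2 .
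\end{equation}

\subsection{Preparation: Sequential estimates}

For $z\in\Omega$ and $1\le i\le n$, define
\[
T_0(z)=\{\nabla h(z)\},\qquad T_i(z)=\tfrac1n\partial\varphi_i(z),\qquad T_{n+i}(z)=N_\Omega(z).
\]
These maps are monotone, with convex values and closed graphs. The map $T_0$ is $\mu$-strongly monotone, and $\sum_{k=0}^{2n}T_k=\partial F$.

Write $x(t)=\frac1n\sum_ix_i(t)$ from now on. Let $\alpha(t)\nu_i(t)$ be the argument of $\mathcal P_\Omega$ in \eqref{scheme} minus $x_i(t+1)$. Then $\nu_i(t)\in N_\Omega(x_i(t+1))$. Since $\sum_jw_{ij}(t)x_j(t)\in\Omega$, we also have $\|\nu_i(t)\|\le\|g_i(t)+\xi_i(t)\|$. Set
\begin{align*}
z_0(t)&=x(t), & z_i(t)&=x_i(t), & z_{n+i}(t)&=x_i(t+1),\\
v_0(t)&=\nabla h(x(t)), & v_i(t)&=\tfrac1n\big(g_i(t)-\nabla h_i(x_i(t))\big), & v_{n+i}(t)&=\tfrac1n\nu_i(t).
\end{align*}
Thus $v_k(t)\in T_k(z_k(t))$. Averaging \eqref{scheme} gives
\begin{equation}\label{mean}
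x(t+1)=x(t)-\alpha(t)\big(v(t)+\xi(t)+e(t)\big),
\end{equation}
where $v(t)=\sum_kv_k(t)$ and $e(t)=\frac1n\sum_i(\nabla h_i(x_i(t))-\nabla h_i(x(t)))$. All error terms will be bounded by
\[
R(t)=1+\max_i\|x_i(t)\|+\|\xi(t)\|+\sum_k\|v_k(t)\|+\frac{\|e(t)\|+\max_k\|z_k(t)-x(t)\|}{\alpha(t)} .
\]
Note that $\|x(t+1)-x(t)\|\le\alpha(t)R(t)$. We omit the argument $t$ in one-step estimates.

A \emph{window} is an integer interval $I=[t,t')$. Its length and its weighted average are
\[
\ell(I)=\sum_{s\in I}\alpha(s),\qquad \Av_I[u]=\frac1{\ell(I)}\sum_{s\in I}\alpha(s)u(s).
\]
A window is \emph{standard} if $1\le\ell(I)\le3$. Limits over windows are taken as $t\to\infty$ and are uniform in $t'$. Assumption \ref{a4} gives $\alpha(t)/\alpha(t+1)=1+(\kappa+o(1))\alpha(t)$. Hence $\alpha(t)/\alpha(t')=e^{\kappa\ell(I)+o(1)}$ when $\ell(I)\le3$, and all stepsizes in such a window are comparable.

\begin{prop}\label{basic}
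We have $\|R(t)\|_{L^4}\le C$ and $\|x(t)\|_{L^4}\le C\sqrt{\alpha(t)}$. For every $u\in\Omega$,
\begin{equation}\label{subg}
F(u)\ge F(x)+\ip{v}{u-x}+\tfrac\mu2\|u-x\|^2-C\alpha R^2 .
\end{equation}
For every window $I=[t,t')$ with $0<\ell(I)\le3$,
\begin{equation}\label{win}
\Av_I\big[\E F(x)+\E\Psi(v)\big]\le\frac{C\alpha(t)}{\ell(I)},\qquad \|\Av_I[v]\|_{L^2}\le\frac{C\sqrt{\alpha(t)}}{\ell(I)} .
\end{equation}
\end{prop}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

Taking $u=0$ in \eqref{subg} and using \eqref{norm}, we get
\begin{equation}\label{full}
\ip vx\ge\mu\|x\|^2-C\alpha R^2 .
\end{equation}
We also need a version of Chung's lemma \cite{Ch}.

\begin{lem}\label{chung}
Let $u(t),\varepsilon(t),c\ge0$ satisfy $u(t+1)\le(1-2\mu\alpha(t))u(t)+\alpha(t)^2(c+\varepsilon(t))$ for large $t$. If $\limsup\Av_I[\varepsilon]\le\varepsilon_0$ over standard windows, then $\limsup u(t)/\alpha(t)\le c/(2\mu-\kappa)+C\varepsilon_0$.
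\end{lem}

\begin{proof}
Fix $0<\lambda<2\mu-\kappa$. For large $t$, the ratio $q=u/\alpha$ satisfies $q(t+1)\le(1-\lambda\alpha)q(t)+(1+o(1))\alpha(c+\varepsilon)$. Unroll this inequality. The constant $c$ contributes at most $c/\lambda+o(1)$. Cutting the remaining sum into standard windows bounds it by $3\varepsilon_0\sum_{j\ge0}e^{-\lambda j}+o(1)$. Now let $\lambda\uparrow2\mu-\kappa$.
\end{proof}

\subsection{Subgradients concentrate on a face}

Let $\mathcal K=\partial F(0)$, which contains $0$, and put
\[
V=\operatorname{span}\{u\in\mathcal K:\ -\varepsilon u\in\mathcal K\text{ for some }\varepsilon>0\}.
\]
Let $Q$ be the orthogonal projection onto $V$, and let $P=I-Q$. The set $\mathcal K$ contains a neighborhood of $0$ in $V$. Therefore
\begin{equation}\label{sharp}
\|Qx\|\le CF(x)\qquad\text{for all }x.
\end{equation}
Let $\mathcal D$ be the nonempty closed set of tuples $(v_k^*)$ with $v_k^*\in T_k(0)$ and $\sum_kv_k^*\in V$. Define
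\[
\eta(t)=\min_{(v_k^*)\in\mathcal D}\sum_k\|v_k(t)-v_k^*\| .
\]

\begin{lem}\label{face}
We have $\Av_I[\E\eta^2]\to0$ over standard windows. Moreover,
\begin{equation}\label{proj}
\|Pv\|\le\eta,\qquad \ip v{Px}\ge\mu\|x\|^2-\eta\,(\|Qx\|+\alpha R).
\end{equation}
\end{lem}

\begin{proof}
Take a sequence of standard windows tending to infinity. In each one, choose a time $s$ independently of the algorithm, with probability proportional to $\alpha(s)$. By Proposition \ref{basic}, $z_k(s)\to0$ in probability and $v_k(s)$ is bounded in $L^4$. Let $(v_k^\infty)$ be any limit in law of $(v_k(s))$. The graphs are closed, so $v_k^\infty\in T_k(0)$ and $v^\infty=\sum_kv_k^\infty\in\mathcal K$ almost surely. By \eqref{win}, $\E v^\infty=0$.

The mean of a random vector lies in the relative interior of the convex hull of its support. So every point $u$ of the support of $v^\infty$ satisfies $-\varepsilon u\in\mathcal K$ for some $\varepsilon>0$. Thus $(v_k^\infty)\in\mathcal D$ almost surely, and $\eta(s)\to0$ in probability. The bound $\eta\le CR$ upgrades this to convergence in $L^2$.

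Next, let $(v_k^*)$ attain the minimum defining $\eta$. Since $P\sum_kv_k^*=0$, we have $\|Pv\|\le\eta$. Monotonicity gives $\sum_k\ip{v_k-v_k^*}{z_k}\ge\mu\|x\|^2$. Substituting $z_k=Px+Qx+(z_k-x)$ proves \eqref{proj}.
\end{proof}

\subsection{Convergence analysis (Proof of Theorem \ref{thmA})}

Fix $M\ge1$ and consider
\[
U_t(x)=\|Px\|^2+\big(\|Qx\|-M\alpha(t)\big)_+^2 .
\]
This is the squared distance to the ball of radius $M\alpha(t)$ in $V$. Its gradient satisfies
\[
\tfrac12\nabla U_t(x)=\lambda x+(1-\lambda)Px,\qquad \lambda=\big(1-M\alpha/\|Qx\|\big)_+ ,
\]
where $\lambda=0$ if $Qx=0$. Note that $(1-\lambda)\|Qx\|\le M\alpha$. Let $\chi$ be the indicator of the event $\|Qx\|+\alpha R>M\alpha$, so that $\lambda\le\chi$. Adding $\lambda$ times \eqref{full} and $1-\lambda$ times \eqref{proj} gives
\begin{equation}\label{drift}
\tfrac12\ip{v}{\nabla U_t(x)}\ge\mu U_t(x)-C\alpha R^2\chi-\alpha\eta(M+R).
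\end{equation}
If $\chi=0$, the second term of $U_t$ vanishes on the whole segment from $x(t)$ to $x(t+1)$. In any case its gradient is $2$-Lipschitz. Hence \eqref{mean} and \eqref{proj} yield
\[
U_t(x(t+1))\le U_t(x)-\alpha\ip{\nabla U_t(x)}{v+\xi+e}+\alpha^2(\|\xi\|+\eta+\alpha R)^2+\alpha^2R^2\chi .
\]
The inner product with $\xi$ has mean zero, and $|\ip{\nabla U_t(x)}e|\le2\alpha R\|x\|$. Replacing $U_t$ by $U_{t+1}$ on the left costs at most $2M(\alpha(t)-\alpha(t+1))\|x(t+1)\|$, whose mean is $o(\alpha^2)$. Finally, $\E\|\xi\|^2\le\sigma^2/n+o(1)$.

Using \eqref{drift} and Proposition \ref{basic}, we find that $u(t)=\E U_t(x(t))$ satisfies the recursion of Lemma \ref{chung} with
\[
c=\frac{\sigma^2}n,\qquad \varepsilon(t)=C(\E\chi)^{1/2}+CM\|\eta\|_{L^2}+o(1),
\]
where $C$ is independent of $M$. By Markov's inequality, \eqref{sharp} and \eqref{win}, we have $\Av_I[\E\chi]\le C/M$ on standard windows. Together with Lemma \ref{face}, this gives
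\[
\limsup_{t\to\infty}\frac{u(t)}{\alpha(t)}\le\frac{\sigma^2}{n(2\mu-\kappa)}+\frac C{\sqrt M}.
\]
Now $\|x\|^2\le U_t(x)+2M\alpha\|x\|$ and $\|x_i-x\|\le\alpha R$. Therefore $\E\|x_i(t)\|^2\le u(t)+o(\alpha(t))$. Letting $M\to\infty$ completes the proof. \qed

\section{Improved convergence estimate for generic problems}\label{s4}

\subsection{A density theorem}

For $y\in\R^d$ and $r,\alpha>0$, let
\[
B_r(y,\alpha)=\{u:\ \|u\|\le r,\ \ \Psi(y+u)+\Psi(y-u)-2\Psi(y)\le\alpha\}.
\]
This is a symmetric, compact, convex neighborhood of $0$. Convexity gives $B_r(y,\alpha)\subset B_r(y,2\alpha)\subset2B_r(y,\alpha)$.

We call $y$ a \emph{$\Psi$-density point} of a set $A$ if, for all $K\ge1$ and $\delta>0$, there is $r\in(0,1]$ such that
\begin{equation}\label{dens}
y\in y'+KB_r(y',\alpha),\ \ 0<\alpha\le1\quad\Longrightarrow\quad\big|\big(y'+\tfrac12B_r(y',\alpha)\big)\setminus A\big|\le\delta\,|B_r(y',\alpha)| .
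\end{equation}
The region in \eqref{dens} may be arbitrarily eccentric, and it need not contain $y$. The first step of the next proof adapts the overlap property of Macbeath regions due to Ewald, Larman and Rogers \cite{ELR}.

\begin{lem}\label{density}
Almost every point of a compact set $A$ is a $\Psi$-density point of $A$.
\end{lem}

\begin{proof}
\textbf{Step 1}: If $y''\in y+\frac12B_r(y,\alpha)$, then
\begin{equation}\label{engulf}
B_r(y,\alpha)\subset4B_r(y'',\alpha),\qquad B_r(y'',\alpha)\subset3B_r(y,\alpha).
\end{equation}
Write $B=B_r(y,\alpha)$ and $y''=y+u_0/2$ with $u_0\in B$. After subtracting an affine function, we may assume that $\Psi\ge0=\Psi(y)$. Then $\Psi\le\alpha$ on $y+B$, and $\Psi(y'')\le\alpha/2$. For $u\in B$, the points $y''\pm u/2$ lie in $y+B$. So $u/2\in B_r(y'',2\alpha)$, which proves the first inclusion.

For $u\in B_r(y'',\alpha)$, we have $\Psi(y''+u)+\Psi(y''-u)\le2\alpha$. Since $y\pm\frac23u=\frac23(y''\pm u)+\frac13(y-u_0)$, it follows that $\frac23u\in B_r(y,2\alpha)$. This proves the second inclusion.

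\textbf{Step 2}: Let $B=B_r(y,\alpha)$ and $B'=B_r(y',\alpha')$ with $\alpha'\le2\alpha$. Suppose that $y+\frac12B$ and $y'+\frac12B'$ share a point $y''$. By \eqref{engulf}, $B'\subset4B_r(y'',\alpha')\subset8B_r(y'',\alpha)\subset24B$. Consequently,
\begin{equation}\label{cover}
y'+KB'\subset y+37KB\qquad\text{for }K\ge1 .
\end{equation}

\textbf{Step 3}: Fix $K,\delta,r$, and consider all pairs $(y',\alpha)$ that violate \eqref{dens} for some $y\in A$. Process the classes $2^{-j-1}<\alpha\le2^{-j}$ in the order $j=0,1,\dots$. In each class select a maximal family for which the sets $y'+\frac12B_r(y',\alpha)$ are disjoint from each other and from those selected earlier. The selected family is countable. Each selected set meets
\[
N_r=\{u:\ 0<\dist(u,A)\le(K+1)r\}
\]
in measure at least $\delta|B_r(y',\alpha)|$. By maximality and \eqref{cover}, the points $y\in A$ at which \eqref{dens} fails have outer measure at most $(37K)^d|N_r|/\delta$. Since $|N_r|\to0$ as $r\to0$, the points at which it fails for every $r$ form a null set. Take the union over $K\in\mathbb N$ and $1/\delta\in\mathbb N$.
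\end{proof}

\begin{defn}
A tilt $y$ is \emph{regular} if it belongs to a compact set $A$ with the following properties.
\begin{enumerate}
\item[(A1)] $S$ is differentiable at each point of $A$, and $DS$ is continuous on $A$.
\item[(A2)] The compact sets $\partial\varphi_i(S(y'))$ and $N_\Omega(S(y'))\cap\{\|u\|\le1\}$ depend continuously on $y'\in A$ in the Hausdorff metric.
\item[(A3)] There is $\rho>0$ such that, for $y'\in A$ and $u\in\partial F(S(y'))\setminus\{y'\}$, the point $y'-\rho(u-y')/\|u-y'\|$ lies in $\partial F(S(y'))$.
\item[(A4)] $y$ is a $\Psi$-density point of $A$.
\end{enumerate}
\end{defn}

When $A$ is a neighborhood of $y$, as in the classical nondegenerate setting, (A4) is automatic.

\begin{prop}\label{generic}
Almost every tilt is regular.
\end{prop}

\begin{proof}
By Rademacher's theorem, $DS$ exists almost everywhere. The support functions of the sets in (A2) are upper semicontinuous in $y'$, and hence measurable.

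Drusvyatskiy and Lewis \cite{DL} proved that, for any proper convex function $F$ on $\R^d$ and almost every $y'$, each minimizer $x$ of $F-\ip{y'}{\cdot}$ satisfies $y'\in\operatorname{ri}\partial F(x)$. So almost every $y'$ has the property in (A3) with $\rho=1/j$ for some $j\in\mathbb N$. For fixed $\rho$, the set where this property fails is measurable. Indeed, it is the projection of the $\sigma$-compact set of pairs $(y',u)$ with $u\ne y'$ and $S(u)=S(y')\ne S(y'-\rho(u-y')/\|u-y'\|)$.

Apply Lusin's theorem to $DS$ and to the support functions in all rational directions. This covers almost all of $\R^d$ by countably many compact sets satisfying (A1)--(A3). Lemma \ref{density} gives (A4).
\end{proof}

We prove Theorem \ref{thmB} for every regular tilt. After absorbing the tilt into the $h_i$ and translating, we may assume that $y=0$ and that \eqref{norm} holds. We keep the notation of Section \ref{s3}.

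\subsection{A second order estimate for blocks of iterations}

By (A3) at $y'=0$, we have $\mathcal K\subset V$. Since $\mathcal K=\sum_kT_k(0)$, the projection $P$ is constant on each $T_k(0)$, and these constants sum to zero.

There is a nondecreasing function $\omega$ on $[0,1]$, with $\omega(s)\ge s$ and $\omega(0+)=0$, such that
\begin{equation}\label{usc}
\dist(v,T_k(0))\le\omega(\|z\|)(1+\|v\|)\qquad\text{for }z\in\Omega,\ \|z\|\le1,\ v\in T_k(z).
\end{equation}
For $k\le n$ this follows from local boundedness and closedness of the graph. For $k>n$ the same argument applies to unit normals. Put $m=m(\alpha)=\lfloor\omega(\alpha^{1/3})^{-1/2}\rfloor$. As $\alpha\to0$,
\begin{equation}\label{m}
m\to\infty,\qquad m\le\alpha^{-1/6},\qquad m\,\omega(\alpha^{1/3})\to0 .
\end{equation}

A \emph{block} consists of finitely many weights $\pi_l>0$ with sum $1$, points $z_{k,l}\in\Omega$, and vectors $v_{k,l}\in T_k(z_{k,l})$. We write $\bsum$ for $\sum_l\pi_l\sum_k$, omit the indices under this sum, and set
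\[
\hat x=\sum_l\pi_lz_{0,l},\qquad p=\bsum v .
\]
The block is \emph{$(\alpha,M)$-good} if
\begin{equation}\label{good}
\begin{aligned}
\Psi(p)+F(\hat x)&\le M\alpha, &\qquad \max_{k,l}\|z_{k,l}-\hat x\|&\le Mm\alpha,\\
\bsum(1+\|v\|)(\alpha+\|Qz\|)&\le M\alpha, &\qquad \|Qp\|&\le Mm^{-1/2}.
\end{aligned}
\end{equation}

In the next two lemmas $M$ is fixed, and we consider an arbitrary sequence $\alpha\to0$ of $(\alpha,M)$-good blocks. By \eqref{norm}, \eqref{m} and \eqref{good}, we have $\hat x=O(\sqrt\alpha)$, and eventually $\|z_{k,l}\|\le\alpha^{1/3}$ for all $k,l$. Also $\bsum(1+\|v\|)\le M$. So \eqref{usc} gives $\|Pp\|\le M\omega(\alpha^{1/3})$, and hence $p\to0$.

The first lemma removes the effect of the disagreement between the agents.

\begin{lem}\label{mono}
Let $y'\in A$ be a sequence with $y'\to0$ and $x':=S(y')=O(\sqrt\alpha)$. Then
\[
\mu\|\hat x-x'\|^2\le\ip{p-y'}{\hat x-x'}+o(\alpha).
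\]
In particular, $\ip p{\hat x}\ge-o(\alpha)$.
\end{lem}

\begin{proof}
By \eqref{usc} and (A2), there are $\tilde v_{k,l}\in T_k(x')$ with $\|\tilde v_{k,l}-v_{k,l}\|\le o(1)(1+\|v_{k,l}\|)$, uniformly in $k$ and $l$. Then $\tilde p=\bsum\tilde v$ belongs to $\partial F(x')$ and tends to $0$. By (A3) we can write
\[
y'=(1-\lambda)\tilde p+\lambda q,\qquad q\in\partial F(x'),\quad\|q-y'\|\le\rho,\quad 0\le\lambda\le\|\tilde p-y'\|/\rho\to0 .
\]
Decompose $q=\sum_kq_k$ with $q_k\in T_k(x')$, placing the whole normal part in one term. The $q_k$ are then bounded. The vectors $v'_{k,l}=(1-\lambda)\tilde v_{k,l}+\lambda q_k$ lie in $T_k(x')$ and satisfy $\bsum v'=y'$. Moreover,
\[
\|v-v'\|\le o(1)(1+\|v\|),\qquad\|P(v-v')\|\le C\omega(\alpha^{1/3})(1+\|v\|).
\]
The second bound uses \eqref{usc} for both $v$ and $v'$, and the fact that $P$ is constant on $T_k(0)$.

Monotonicity of the $T_k$, strong monotonicity of $T_0$ and Jensen's inequality give
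\[
\mu\|\hat x-x'\|^2\le\bsum\ip{v-v'}{z-x'}=\ip{p-y'}{\hat x-x'}+\bsum\ip{v-v'}{z-\hat x}.
\]
Split the last sum with $P$ and $Q$. By \eqref{good} and \eqref{sharp}, the $Q$-part is at most $o(1)\bsum(1+\|v\|)(\|Qz\|+\|Q\hat x\|)=o(\alpha)$. The $P$-part is at most $C\omega(\alpha^{1/3})M^2m\alpha=o(\alpha)$. For the final assertion, take $y'=0$.
\end{proof}

The second lemma expands $\Psi$ near $p$, although $p$ may be much larger than $\sqrt\alpha$. For $w\in\R^d$ and $\theta\in(0,\frac12]$, define
\[
Z=\frac{\Psi\big((1-\theta)p+\sqrt\alpha\,w\big)-\Psi(p)-\sqrt\alpha\,\ip w{\hat x}}{\alpha}-\frac12\ip w{Jw}.
\]

\begin{lem}\label{key}
For fixed $M,\theta,w$, we have $\limsup Z\le\|w\|\sqrt{\theta M/\mu}$.
\end{lem}

\begin{proof}
Put $p_\theta=(1-\theta)p$ and $\Lambda=2M+16\|w\|^2/\mu$. Constants below may depend on $M,\theta,w$, but not on $\varepsilon$ or $r$.

\textbf{Step 1}: \emph{Choice of a point of $A$.} Fix $\varepsilon\in(0,\frac14)$. Take $r$ from (A4) for $K=1/\theta$ and $\delta=\varepsilon^{d+1}/3$, and let $B=B_r(p_\theta,\Lambda\alpha)$. We have $0\le\Psi(sp)\le M\alpha$ for $s\in[0,1]$, and $S$ is $\mu^{-1}$-Lipschitz. Hence, for small $\alpha$,
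\[
\theta p\in B,\qquad4\sqrt\alpha\,w\in B .
\]
In particular $0\in p_\theta+KB$, so \eqref{dens} gives $|(p_\theta+\frac12B)\setminus A|\le\delta|B|$.

For $y'\in p_\theta+\varepsilon B$, the segment $y'+s\sqrt\alpha\,w$, $0\le s\le1$, lies in $p_\theta+\frac12B$. By Fubini's theorem, the points $y'$ for which more than a fraction $\varepsilon$ of this segment is outside $A$ have measure at most $\delta|B|/\varepsilon$. Since $\delta+\delta/\varepsilon<\varepsilon^d$, there is
\[
y'\in A\cap(p_\theta+\varepsilon B)
\]
whose segment lies in $A$ except for a fraction at most $\varepsilon$. We now let $\varepsilon$ tend to zero sufficiently slowly along the sequence. Then $y'\to0$. Put $x'=S(y')$.

\textbf{Step 2}: \emph{Expansion at $y'$.} The function $s\mapsto\alpha^{-1/2}\ip w{S(y'+s\sqrt\alpha\,w)}$ is Lipschitz with constant $\|w\|^2/\mu$. By (A1), its derivative is $\ip w{Jw}+o(1)$ outside a set of measure $\varepsilon$. Integrating twice gives
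\begin{equation}\label{taylor}
\Psi(y'+\sqrt\alpha\,w)=\Psi(y')+\sqrt\alpha\,\ip w{x'}+\tfrac\alpha2\ip w{Jw}+o(\alpha).
\end{equation}
The definition of $B$ and $\Psi\ge0$ imply that $0\le\Psi\le C\alpha$ on $p_\theta+B$. Thus $x'=O(\sqrt\alpha)$ by \eqref{norm}. By convexity, $|\ip{S(y'')}u|\le C\alpha$ for all $y''\in p_\theta+\frac12B$ and $u\in B$. Since $y'-p_\theta\in\varepsilon B$, we obtain
\begin{equation}\label{small}
\ip{p_\theta-y'}{x'}=o(\alpha),\qquad\Psi(y'+s\sqrt\alpha\,w)=\Psi(p_\theta+s\sqrt\alpha\,w)+o(\alpha)\quad(s=0,1).
\end{equation}
Combining \eqref{taylor}, \eqref{small} and $\Psi(p_\theta)\le\Psi(p)$ yields
\begin{equation}\label{Z}
Z\le\alpha^{-1/2}\|w\|\,\|x'-\hat x\|+o(1).
\end{equation}

\textbf{Step 3}: \emph{The point $x'$ is close to $\hat x$.} For $u\in B$, the Fenchel--Young inequality gives $\ip{p_\theta+u}{\hat x}\le\Psi(p_\theta+u)+F(\hat x)\le C\alpha$. Since $\ip p{\hat x}\ge-o(\alpha)$, it follows that $\ip u{\hat x}\le C\alpha$. Hence $\ip{p_\theta-y'}{\hat x}\le o(\alpha)$.

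We also have $\ip p{\hat x}\le\Psi(p)+F(\hat x)\le M\alpha$. Finally, $\ip{y'}{x'}\ge0$ by monotonicity of $S$, so \eqref{small} gives $\ip p{x'}\ge-o(\alpha)$. Lemma \ref{mono} now yields
\[
\mu\|\hat x-x'\|^2\le\theta\ip p{\hat x}-\theta\ip p{x'}+\ip{p_\theta-y'}{\hat x-x'}+o(\alpha)\le\theta M\alpha+o(\alpha).
\]
Inserting this in \eqref{Z} finishes the proof.
\end{proof}

Since the sequence was arbitrary, the bound of Lemma \ref{key} is uniform over $(\alpha,M)$-good blocks as $\alpha\to0$.

\subsection{Identification of the drift}

\begin{prop}\label{driftprop}
Uniformly over windows $I=[t,t')$ with $\ell(I)\le3/2$,
\[
\E\Big\|\sum_{s\in I}\alpha(s)\big(Jv(s)-x(s)\big)\Big\|=o\big(\sqrt{\alpha(t)}\big).
\]
\end{prop}

\begin{proof}
Each such window is a difference of two standard windows, so it suffices to prove the estimate for standard $I$. Put $\alpha=\alpha(t)$ and $m=m(\alpha)$. Partition $I$ into intervals $b$ having between $m$ and $2m$ elements. Each $b$ defines a block with weights $\alpha(s)/\ell(b)$, points $z_k(s)$ and vectors $v_k(s)$. Thus $p_b=\Av_b[v]$ and $\hat x_b=\Av_b[x]$. Let $\widehat\E$ denote the expectation followed by the average over $b$ with weights $\ell(b)/\ell(I)$.

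\textbf{Step 1}: \emph{Most blocks are good.} We show that each left-hand side in \eqref{good} has $\widehat\E$-mean at most $C/M$ times the corresponding right-hand side.

For the first, Jensen's inequality and \eqref{win} give
\begin{equation}\label{first}
\widehat\E[\Psi(p_b)+F(\hat x_b)]\le C\alpha .
\end{equation}
For the second, $\|z_k(s)-\hat x_b\|\le2\sum_{s'\in b}\alpha(s')R(s')$, and this sum has mean at most $Cm\alpha$.

For the third, Assumptions \ref{a1} and \ref{a3} give $\E[\|v_k(s)\|\,|\,\F_s]\le C(1+\max_i\|x_i(s)\|)$. Also $\|Qz_k\|\le\|Qx\|+\alpha R$ and $\|x_i\|\le\|x\|+\alpha R$. By \eqref{sharp}, at each time in $I$,
\[
\E\big[(1+\|v_k\|)(\alpha+\|Qz_k\|)\big]\le C\big(\alpha+\E\|Qx\|+\E\|x\|^2\big)\le C\big(\alpha+\E F(x)\big).
\]
Now apply \eqref{win}.

For the fourth, let $b=[s_0,s_1)$. By \eqref{mean},
\[
\ell(b)\,Qp_b=Qx(s_0)-Qx(s_1)-\sum_{s\in b}\alpha(s)Q(\xi(s)+e(s)).
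\]
The last sum has $L^1$ norm at most $C\sqrt m\,\alpha$. Comparing each endpoint with the $\lceil\sqrt m\rceil$ nearest times in $b$, we get
\[
\E\|Qx(s_j)\|\le m^{-1/2}\sum_{s\in b}\E\|Qx(s)\|+C\sqrt m\,\alpha\qquad(j=0,1).
\]
Since $\ell(b)\ge m\alpha/C$, \eqref{sharp} and \eqref{win} give $\widehat\E\|Qp_b\|\le Cm^{-1/2}$.

By Markov's inequality, the blocks that are not $(\alpha,M)$-good have $\widehat\E$-probability at most $C/M$.

\textbf{Step 2}: \emph{The mean of $Z_b$.} For every block, the Lipschitz continuity of $S$, the bound $\Psi((1-\theta)p_b)\le\Psi(p_b)$ and \eqref{norm} give
\[
Z_b\le C_w\Big(1+\sqrt{(\Psi(p_b)+F(\hat x_b))/\alpha}\Big),
\]
where $C_w$ may depend on $w$, but not on $\theta$ or $M$. On the blocks that are not good, we use this bound, \eqref{first} and the Cauchy--Schwarz inequality. On the good blocks we use Lemma \ref{key}. With $M=\theta^{-1/2}$, the result is
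\begin{equation}\label{meanZ}
\limsup\widehat\E(Z_b)_+\le\|w\|\sqrt{\theta M/\mu}+C_wM^{-1/2}\le C_w\theta^{1/4}.
\end{equation}

\textbf{Step 3}: \emph{Jensen's inequality.} Let $\bar v=\Av_I[v]$ and $\bar x=\Av_I[x]$. Convexity of $\Psi$ and the definition of $Z_b$ give
\[
\Psi\big((1-\theta)\bar v+\sqrt\alpha\,w\big)\le\sqrt\alpha\,\ip w{\bar x}+\tfrac\alpha2\ip w{Jw}+\sum_b\frac{\ell(b)}{\ell(I)}\big(\Psi(p_b)+\alpha Z_b\big).
\]
The left-hand side is at least $\Psi(\sqrt\alpha\,w)+(1-\theta)\ip{S(\sqrt\alpha\,w)}{\bar v}$. Differentiability of $S$ at $0$ gives
\[
\Psi(\sqrt\alpha\,w)=\tfrac\alpha2\ip w{Jw}+o(\alpha),\qquad S(\sqrt\alpha\,w)=\sqrt\alpha\,Jw+o(\sqrt\alpha).
\]
The quadratic terms cancel. Using $\E\|\bar v\|\le C\sqrt\alpha$ from \eqref{win}, together with \eqref{first} and \eqref{meanZ}, we conclude that
\[
\limsup\ \alpha^{-1/2}\,\E\big(\ip w{J\bar v-\bar x}\big)_+\le C+C_w\theta^{1/4}.
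\]
Here $C$ is independent of $w$ and $\theta$. Let $\theta\to0$. The left-hand side is positively homogeneous in $w$ and is bounded by $C$ for all $w$, so it vanishes. Taking for $w$ the coordinate vectors and their negatives proves the proposition.
\end{proof}

\subsection{Proofs of Theorem \ref{thmB} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\mathcal N$ be the set of tilts that are not regular. It is null by Proposition \ref{generic}. We treat the range and the kernel of $J$ separately.

\textbf{Step 1}: \emph{The range.} The difference $\Delta=\Pi x-\zeta$ lies in the range of $J$. By \eqref{mean} and \eqref{zeta},
\[
\Delta(s+1)=(I-\alpha(s)H)\Delta(s)-\alpha(s)\big[H(Jv(s)-x(s))+\Pi e(s)\big].
\]
Solve this recursion over a window $[t,t')$ of length $\ell\in[1,\frac32]$. By Proposition \ref{driftprop} and $\|e\|\le\alpha R$, all partial sums of the forcing terms are uniformly $o(\sqrt{\alpha(t)})$ in $L^1$. The matrices multiplying these terms are deterministic and have bounded total variation in $s$. Summation by parts therefore gives
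\[
\E\|\Delta(t')\|\le e^{-\mu\ell}\,\E\|\Delta(t)\|+o\big(\sqrt{\alpha(t)}\big).
\]
Recall that $\sqrt{\alpha(t)/\alpha(t')}=e^{\kappa\ell/2+o(1)}$ and $\kappa/2<\mu$. Iterating, we obtain $\E\|\Delta(t)\|=o(\sqrt{\alpha(t)})$.

\textbf{Step 2}: \emph{The kernel.} Fix $T\in(0,1)$ and $M=T^{-3}$. Every large $t'$ ends a window $I=[t,t')$ of length in $[T,2T]$. Put $\alpha=\alpha(t)$ and $\Omega'=\{F\le M\alpha\}$. For $u\in\Omega'$, a unit vector $w\in\ker J$ and any fixed $c>0$,
\[
c\sqrt\alpha\,\ip wu\le F(u)+\Psi(c\sqrt\alpha\,w)\le M\alpha+o(\alpha).
\]
Since $c$ is arbitrary, $\sup_{u\in\Omega'}\|(I-\Pi)u\|=o(\sqrt\alpha)$.

Let $D(s)=\dist(x(s),\Omega')$, and let $u$ be the projection of $x(s)$ onto $\Omega'$. Then $F(u)\le F(x(s))$, so \eqref{subg} gives $\ip{v(s)}{x(s)-u}\ge-C\alpha R(s)^2$. Expanding $\|x(s+1)-u\|^2$ and using $D(s)\le\|x(s)\|$, we get $\E D(s+1)^2\le\E D(s)^2+C\alpha(s)^2$, with $C$ independent of $T$. Consequently,
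\[
\E D(t')^2\le\Av_I[\E D^2]+CT\alpha .
\]
Now $D(s)\le\|x(s)\|\,\one_{\{F(x(s))>M\alpha\}}$. The Cauchy--Schwarz inequality, the $L^4$ bound on $x$ and \eqref{win} give $\Av_I[\E D^2]\le C\alpha(TM)^{-1/2}=CT\alpha$. Hence $\limsup\E\|(I-\Pi)x(t')\|^2/\alpha(t')\le CT$. Letting $T\to0$ shows that this limit is zero.

\textbf{Step 3}: The two steps give $\|x(t)-\zeta(t)\|_{L^1}=o(\sqrt{\alpha(t)})$. Both $x(t)$ and $\zeta(t)$ are $O(\sqrt{\alpha(t)})$ in $L^4$; for $\zeta$, see the end of Appendix \ref{app}. By interpolation, $\|x(t)-\zeta(t)\|_{L^2}=o(\sqrt{\alpha(t)})$. Since $\|x_i-x\|\le\alpha R$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thmB}, it suffices to prove both claims for $\zeta$. The conditional covariance of $\xi(t)$ is bounded in $L^2$, so it converges to $\Gamma/n$ in $L^1$. We have
\[
\frac{\zeta(t)}{\sqrt{\alpha(t)}}=-\sum_{s<t}\frac{\alpha(s)}{\sqrt{\alpha(t)}}\prod_{s<l<t}(I-\alpha(l)H)\,\Pi\xi(s).
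\]
This is a martingale array. Its conditional covariance is asymptotic to a Riemann sum for $\Sigma/n$, and the fourth moments of its terms have a sum tending to zero. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives the first claim.

Now let $\gamma=1$. Let $\zeta_j$ be the coordinate of $\zeta$ along a unit eigenvector $u_j$ of $H$ with eigenvalue $\lambda_j\ge\mu$. Put $c=a\lambda_j$ and $\Gamma_j=\ip{u_j}{\Gamma u_j}$. For $s'\ge s\to\infty$,
\[
\E\zeta_j(s)\zeta_j(s')=\Big(\frac s{s'}\Big)^{c}\,\frac{a^2\Gamma_j+o(1)}{n(2c-1)s}.
\]
Summing over $s,s'<t$ gives
\[
nt\,\E\Big(\frac1t\sum_{s<t}\zeta_j(s)\Big)^2\longrightarrow\frac{2c}{2c-1}\,\frac{\Gamma_j}{\lambda_j^2}.
\]
Since $c\ge\mu a$ and $\sum_j\Gamma_j/\lambda_j^2=\tr(J\Gamma J)$, this proves \eqref{avg}.
\end{proof}

\section{A two-dimensional example (Proof of Theorem \ref{thmC})}\label{s5}

Write $x=(u,q)\in\Omega=\R^2$, and let
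\[
f_1(x)=\tfrac12\|x\|^2-2u+\max\{u,\tfrac12q^2\},\qquad f_2(x)=\tfrac12\|x\|^2+2u+\max\{-u,\tfrac12q^2\}.
\]
Take $W=\beta I+\frac{1-\beta}2\one\one^T$ with $\beta\in(0,1)$, $\alpha(t)=(t+1)^{-1/2}$ and $x_i(0)=0$. Let $\xi_i(t)=(0,\epsilon_i(t))$ with independent uniform signs $\epsilon_i(t)$. In case of a tie in a maximum, the subgradient of the quadratic branch is used. Here $x_*=0$, $\mu=\sigma=1$ and $\kappa=0$. So the upper bound $1/4$ follows from Theorem \ref{thmA}. Bars will denote averages over the two agents.

For the centralized method, $u$ stays equal to $0$ and $q(t+1)=(1-2\alpha)q(t)-\alpha\bar\epsilon(t)$. Hence $\E\|x(t)\|^2/\alpha(t)\to1/8$.

For DPG, let $\chi_i(t)$ indicate that agent $i$ uses the quadratic branch, and put $D=(u_1-u_2)/2$. Then
\begin{align*}
D(t+1)&=(\beta-\alpha)D+\alpha\big(1+\tfrac12(\chi_1+\chi_2)\big),\\
\bar u(t+1)&=(1-\alpha)\bar u-\tfrac\alpha2(\chi_2-\chi_1),\\
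\bar q(t+1)&=(1-\alpha)\bar q-\tfrac\alpha2(\chi_1q_1+\chi_2q_2)-\alpha\bar\epsilon .
\end{align*}
The first line shows that $D(t)\ge\alpha(t)/(2(1-\beta))$ after a deterministic time. If $\chi_1=1$, then $-\bar u\ge D-q_1^2/2$. If $\chi_2=1$, then $\bar u\ge D-q_2^2/2$. Squaring the second line therefore gives
\[
\alpha(1-\alpha)(\chi_1+\chi_2)D\le\bar u(t)^2-\bar u(t+1)^2+\tfrac\alpha2(q_1^2+q_2^2)+\tfrac14\alpha^2 .
\]
Take expectations, sum over a standard window, and use the upper bound $1/4$. This gives
\[
\limsup\Av_I[\E(\chi_1+\chi_2)]\le2(1-\beta).
\]
Thus the disagreement in $u$ hides the curvature of the maxima for most of the time.

Let $\tilde q(t+1)=(1-\alpha)\tilde q(t)-\alpha\bar\epsilon(t)$ with $\tilde q(0)=0$. By the Cauchy--Schwarz inequality, $\Av_I[\E|\chi_1q_1+\chi_2q_2|]\le2\sqrt{(1-\beta)\alpha(t)}$ for large $t$. Comparing the recursions for $\bar q$ and $\tilde q$ window by window, we find
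\[
\limsup_{t\to\infty}\frac{\E|\bar q(t)-\tilde q(t)|}{\sqrt{\alpha(t)}}\le C_0\sqrt{1-\beta}
\]
with an absolute constant $C_0$. Also $\tilde q(t)/\sqrt{\alpha(t)}\Rightarrow N(0,\frac14)$, whose mean absolute value is $(2\pi)^{-1/2}$. Since $\|q_i-\bar q\|_{L^2}=O(\alpha)$, it follows that
\[
\liminf_{t\to\infty}\frac{\E\|x_i(t)\|^2}{\alpha(t)}\ge\Big(\frac1{\sqrt{2\pi}}-C_0\sqrt{1-\beta}\Big)_+^2 .
\]
This exceeds $1/7$ when $\beta$ is close to $1$. \qed

\section{Conclusion}

Projections and nonsmooth terms do not destroy the linear speedup of the decentralized stochastic subgradient method. The sharp centralized bound holds for every problem in the class considered here. For almost every linear perturbation, the network has no first order effect and the error is Gaussian. Two problems remain open: to bound the transient time in terms of the geometry of $\partial F$ near the solution, and to describe the limit laws at the exceptional tilts.

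\appendix
\section{Proof of the sequential estimates}\label{app}

\begin{proof}[Proof of Proposition \ref{basic}]
We begin with \eqref{subg}. For $1\le i\le n$ and $u\in\Omega$, the subgradient inequality at $z_i$ and the growth condition on $\partial\varphi_i$ give
\[
\tfrac1n\varphi_i(u)\ge\tfrac1n\varphi_i(z_i)+\ip{v_i}{u-z_i}\ge\tfrac1n\varphi_i(x)+\ip{v_i}{u-x}-C\alpha R^2 .
\]
Likewise $0\ge\ip{v_{n+i}}{u-z_{n+i}}\ge\ip{v_{n+i}}{u-x}-\alpha R^2$. Adding these to the strong convexity inequality for $h$ at $x$ proves \eqref{subg}, and hence \eqref{full}. Next, \eqref{mean} gives
\begin{equation}\label{square}
\|x(t+1)\|^2\le\|x\|^2-2\alpha\ip xv-2\alpha\ip x\xi+3\alpha^2R^2 .
\end{equation}

Let $X(t)=1+\max_{s\le t}\big\|\max_i\|x_i(s)\|\big\|_{L^4}$, which is finite for each $t$. We have
\[
x_i(t+1)=\sum_jw_{ij}(t)x_j(t)-\alpha(t)(g_i+\xi_i+\nu_i)(t),
\]
and each of $g_i(t),\xi_i(t),\nu_i(t)$ has $L^4$ norm at most $CX(t)$. Unrolling and using Assumption \ref{a2}, we get
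\begin{equation}\label{cons}
\|x_i(t+1)-x(t+1)\|_{L^4}\le C\beta^t+CX(t)\sum_{s\le t}\beta^{t-s}\alpha(s)\le C\alpha(t)X(t).
\end{equation}
It follows that $\|R(t)\|_{L^4}\le CX(t)$.

Put $Y(t)=\|x(t)\|_{L^4}^2$. By \eqref{square} and \eqref{full},
\[
\|x(t+1)\|^2\le(1-2\mu\alpha)\|x\|^2-2\alpha\ip x\xi+C\alpha^2R^2 .
\]
The first two terms on the right are orthogonal in $L^2$, and $\E\ip x\xi^2\le CYX^2$. So when $4\mu\alpha\le1$,
\begin{equation}\label{Y}
Y(t+1)\le\big((1-2\mu\alpha)^2Y^2+C\alpha^2YX^2\big)^{1/2}+C\alpha^2X^2\le(1-2\mu\alpha)Y+C\alpha^2X^2 .
\end{equation}
For $t\ge t_0$ with $t_0$ large, this implies $Y(t+1)\le Y(t_0)+C\alpha(t_0)X(t)^2$. Combining this with \eqref{cons} and enlarging $t_0$, we obtain
\[
X(t+1)\le\max\Big\{X(t),\ 1+\sqrt{Y(t_0)}+\tfrac12X(t)\Big\}.
\]
Therefore $X(t)$ is bounded, and so is $\|R(t)\|_{L^4}$. Lemma \ref{chung} and \eqref{Y} now give $Y(t)\le C\alpha(t)$.

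Taking the supremum over $u$ in \eqref{subg} yields $F(x)+\Psi(v)\le\ip xv+C\alpha R^2$. Summing the expectation of \eqref{square} over $I$ then proves the first estimate in \eqref{win}. The second follows from
\[
\ell(I)\Av_I[v]=x(t)-x(t')-\sum_{s\in I}\alpha(s)(\xi(s)+e(s))
\]
and the orthogonality of the $\xi(s)$ in $L^2$.
\end{proof}

The same calculation bounds the process \eqref{zeta}. For large $t$,
\[
\|\zeta(t+1)\|^2\le(1-\mu\alpha)^2\|\zeta\|^2-2\alpha\ip{(I-\alpha H)\zeta}{\xi}+\alpha^2\|\xi\|^2 .
\]
Hence $\|\zeta(t)\|_{L^4}^2$ satisfies \eqref{Y} with $\mu$ replaced by any fixed $\mu'\in(\kappa/2,\mu)$. This gives $\|\zeta(t)\|_{L^4}\le C\sqrt{\alpha(t)}$.

\begin{thebibliography}{99}\small

\bibitem{BFH} P.~Bianchi, G.~Fort, and W.~Hachem, \emph{Performance of a distributed stochastic approximation algorithm}, IEEE Trans. Inform. Theory, 59 (2013), pp.~7405--7418.

\bibitem{CK} W.~Choi and J.~Kim, \emph{On the convergence analysis of the decentralized projected gradient descent method}, arXiv:2303.08412.

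\bibitem{Ch} K.~L. Chung, \emph{On a stochastic approximation method}, Ann. Math. Statist., 25 (1954), pp.~463--483.

\bibitem{DDJ} D.~Davis, D.~Drusvyatskiy, and L.~Jiang, \emph{Asymptotic normality and optimality in nonsmooth stochastic approximation}, Ann. Statist., 52 (2024); arXiv:2301.06632.

\bibitem{DIL} D.~Drusvyatskiy, A.~D. Ioffe, and A.~S. Lewis, \emph{Generic minimizing behavior in semialgebraic optimization}, SIAM J. Optim., 26 (2016); arXiv:1504.07694.

\bibitem{DL} D.~Drusvyatskiy and A.~S. Lewis, \emph{Generic nondegeneracy in convex optimization}, Proc. Amer. Math. Soc., 139 (2011); arXiv:1005.1082.

\bibitem{DR} J.~C. Duchi and F.~Ruan, \emph{Asymptotic optimality in stochastic optimization}, Ann. Statist., 49 (2021), pp.~21--48.

\bibitem{ELR} G.~Ewald, D.~G. Larman, and C.~A. Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika, 17 (1970), pp.~1--20.

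\bibitem{Fa} V.~Fabian, \emph{On asymptotic normality in stochastic approximation}, Ann. Math. Statist., 39 (1968), pp.~1327--1332.

\bibitem{HH} P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{HPN} K.~Huang, S.~Pu, and A.~Nedi\'c, \emph{Distributed normal map-based stochastic proximal gradient methods over networks}, arXiv:2412.13054.

\bibitem{LOS} C.~Lemar\'echal, F.~Oustry, and C.~Sagastiz\'abal, \emph{The $\mathcal U$-Lagrangian of a convex function}, Trans. Amer. Math. Soc., 352 (2000), pp.~711--729.

\bibitem{LQX} S.~Liu, Z.~Qiu, and L.~Xie, \emph{Convergence rate analysis of distributed optimization with projected subgradient algorithm}, Automatica, 83 (2017), pp.~162--169.

\bibitem{NO} A.~Nedi\'c and A.~Ozdaglar, \emph{Distributed subgradient methods for multi-agent optimization}, IEEE Trans. Automat. Control, 54 (2009), pp.~48--61.

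\bibitem{NOP} A.~Nedi\'c, A.~Ozdaglar, and P.~A. Parrilo, \emph{Constrained consensus and optimization in multi-agent networks}, IEEE Trans. Automat. Control, 55 (2010), pp.~922--938.

\bibitem{Ol} A.~Olshevsky, \emph{Asymptotic network independence and step-size for a distributed subgradient method}, J. Mach. Learn. Res., 23 (2022); arXiv:2003.06739.

\bibitem{PJ} B.~T. Polyak and A.~B. Juditsky, \emph{Acceleration of stochastic approximation by averaging}, SIAM J. Control Optim., 30 (1992), pp.~838--855.

\bibitem{POP} S.~Pu, A.~Olshevsky, and I.~Ch. Paschalidis, \emph{A sharp estimate on the transient time of distributed stochastic gradient descent}, IEEE Trans. Automat. Control, 67 (2022); arXiv:1906.02702.

\bibitem{RNV} S.~Sundhar Ram, A.~Nedi\'c, and V.~V. Veeravalli, \emph{Distributed stochastic subgradient projection algorithms for convex optimization}, J. Optim. Theory Appl., 147 (2010), pp.~516--545.

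\bibitem{WYDW} H.~Wu, C.~Yin, Y.~Dai, and L.~Wang, \emph{Optimal last-iterate rates for the projected decentralized stochastic subgradient method}, arXiv:2611.11992.

\bibitem{ZCL} S.~Zhao, X.-M. Chen, and Y.~Liu, \emph{Asymptotic properties of dual averaging algorithm for constrained distributed stochastic optimization}, arXiv:2009.02740.

\end{thebibliography}
\end{document}
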